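# Species trees by tropical medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gene trees are known only up to scale, because every gene evolves at its own unknown rate. We determine how many of them are needed to recover a species tree under the multispecies coalescent. For $n$ taxa, shortest interior edge $f$, and comparable speciation times, the answer is $\Theta\big((1/f+1/(nf^2))\log n\big)$. This improves the known bound by a factor of up to $n$. The optimal method calibrates the rates with asymmetric tropical Fermat–Weber points. A variant works with sequences instead of exact gene trees.

## 1. Introduction

A basic problem in phylogenetics is to recover the tree of $n$ species from the trees of $m$ of their genes. The gene trees disagree with each other, and the standard model for this is the *multispecies coalescent* [20]. The difficulty is governed by the length $f$ of the shortest interior edge. If all gene trees are dated on one time scale, then $O(f^{-1}\log n)$ genes suffice [17]. However, each gene has its own unknown substitution rate, which rescales its tree. One may then discard the edge lengths, at the price of $O(f^{-2}\log n)$ genes [21]. To our knowledge, no better bound was available for unknown rates. Relaxing the assumption of equal rates was posed as a problem in [8, §4], and Hill and Roch [14] showed that for three taxa the order $f^{-2}$ is unavoidable.

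Our main result is that this barrier recedes as taxa are added, and we find the exact rate. Let $\beta$ bound the ratio between the height of the species tree and its median speciation time. For $2\le\beta=O(\log n)$, the number of genes which is necessary and sufficient for error probability $\delta$ is
$$
\Theta\left(\Big(\frac1f+\frac{\beta}{nf^2}\Big)\log\frac n\delta\right). \tag{1}
$$
In particular, unknown rates cost only a constant factor once $n\ge\beta/f$. The upper bound holds for arbitrary rates and unknown population sizes, and it is attained by a polynomial-time method without tuning parameters. The lower bound holds for every method, even if the rates are independent with a known gamma distribution.

The method rests on the tropical medians of Comăneci and Joswig [6]. They proposed these medians as consensus trees, and they observed that the outcome is often poorly resolved. Indeed, that consensus is not consistent under the coalescent (Example 2). We use their medians for a different task. After taking logarithms, a tree up to scale is a point in the tropical projective torus. Every gene tree lies above the species tree, and at one of its $n-1$ nodes it comes within about $1/n$. This contact reveals the rate of the gene, provided that suitable reference times are known. A tropical median supplies them.

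The gain persists for sequence data. For bounded heights and rates, and under a mild condition on the speciation times, genes with $k$ sites determine the species tree as soon as $m$ exceeds $1/f+1/(nf^2)+1/(\sqrt k f^2)$ by a polylogarithmic factor. For $n\ge\sqrt k$ this is the trade-off which Mossel and Roch [19] obtained for equal rates.

Sections 2 and 3 collect what we need about tropical medians and the coalescent. Section 4 describes the method and proves the upper bound in (1), and Section 5 proves the lower bound. Section 6 treats sequences.

**Related work.** Symmetric tropical Fermat–Weber points were studied in [15] and proposed as species tree estimators in [2]. Safety radii and supermajority rules for tropical methods appear in [7] and [5]. Taking the minimum of dated gene trees is the GLASS or maximum tree method [16, 17]. Plurality votes on triplets give the $R^*$ consensus [4, 9]. The idea of looking only at a low quantile of the genes is from [19] and [8], and our maximization over quantiles follows higher criticism [11]. Mossel and Roch [18] showed, for a single tree, that many taxa reveal the rates of individual sites. The expansion argument in Section 6 resembles the treatment of random assignment problems in [13].

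## 2. Tropical medians

The *asymmetric tropical distance* on $\mathbb R^r/\mathbb R\mathbf 1$ is
$$
d_\triangle(a,b)=\sum_{j}(b_j-a_j)-r\min_j(b_j-a_j).
$$
Given sites $v^1,\dots,v^m$, we minimize $\sum_g d_\triangle(x,v^g)$ over $x$. In [6] the arguments come in the opposite order, and the substitution $x\mapsto -x$ translates between the two problems. The minimizers form a bounded polytrope, which is dual to a transportation problem, and its tropical vertices can be computed in strongly polynomial time [6, Theorem 4 and Corollary 17]. We call the average of these vertices the *tropical median*. It depends only on the classes of the sites modulo $\mathbb R\mathbf 1$.

We need one property, namely that the median splits the sites evenly.

**Proposition 1** ([6, Theorem 15]). *Let $x$ be the tropical median and $J\subseteq[r]$. At most $m|J|/r$ of the sites $v$ attain $\min_j(v_j-x_j)$ only at indices in $J$.*

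*Proof.* Let $a$ be the number of such sites. Lowering $x_j$ by a small $s>0$ for all $j\in J$ changes the objective by $s(m|J|-ra)$. This cannot be negative. ∎

## 3. The coalescent

A *species tree* $S$ is a rooted binary equidistant tree on $n\ge3$ taxa with positive edge lengths and an infinite ray above the root. The heights of its $n-1$ interior nodes are the *speciation times*, and the largest one is $H$. We write $\tau_{ij}$ for the height of the lowest common ancestor of $i$ and $j$. For $0<f\le1$ and $\beta\ge1$, let $\mathcal S(n,f,\beta)$ be the set of species trees such that

- every interior edge has length at least $f$, and
- at least half of the speciation times are at least $H/\beta$.

Every species tree lies in some $\mathcal S(n,f,\beta)$.

The population sizes are described by an unknown measurable function $\kappa:S\to[1,K]$, where $K$ is a constant. One lineage starts at each leaf and moves up in $S$. Any two lineages at the same point merge at rate $\kappa$. The *gene tree* is the ultrametric $t=(t_{ij})$ of merging heights; it satisfies $t_{ij}\ge\tau_{ij}$. Ignoring some of the lineages gives the same process for the remaining ones.

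The data are $D^g=\rho_g\,t^g$, where the gene trees $t^1,t^2,\dots$ are independent, and the *rates* $\rho_g>0$ are arbitrary and unknown. An ultrametric $D$ *displays* the rooted triplet $ij|l$ if $D_{ij}<D_{il}$. The triplets determine the topology, which can be built from them in polynomial time [1].

**Example 2.** Let $n=3$ and $\kappa=1$, with an interior edge of length $f<\log2$. The most likely triplet has probability $1-\frac23e^{-f}<\frac23$. Suppose that the consensus tree $u$ of [6] displays $ij|l$. For every input tree $D$ which does not, $D-u$ has its unique maximum at $ij$. By even splitting, this holds for at most a third of the input trees. So the consensus is eventually the star tree, almost surely.

We now introduce coordinates. Fix any numbering $1,\dots,n$ of the taxa. For a symmetric matrix $D$ put
$$
D_j=\min_{i<j}D_{ij}\quad(2\le j\le n),\qquad D_0=\min(D_{12},D_{13},D_{23}).
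$$
The numbers $\tau_2,\dots,\tau_n$ are precisely the speciation times. Indeed, take the smallest taxon below each of the two children of a node; if $j$ is the larger of these two, then the node has height $\tau_j$.

Suppose that $S$ displays $12|3$, and let $h=\tau_{13}$. We call a gene *informative* if $t_0<h$, and *neutral* otherwise. An informative gene displays $12|3$.

**Proposition 3.** *For any numbering:*

*(a) If $J\subseteq\{i+1,\dots,n\}$, where $i\ge1$, and $s\ge0$, then*
$$\mathbb P(t_j>\tau_j+s\text{ for all }j\in J\mid t_2,\dots,t_i)\le e^{-s|J|}.$$

*If $S\in\mathcal S(n,f,\beta)$ displays $12|3$, then also:*

*(b) Given $(t_0,t_4,\dots,t_n)$ with $t_0\ge h$, the three triplets on $\{1,2,3\}$ are equally likely.*

*(c) Every event of the form $O=\{t_j\ge u_j\text{ for all }j\ge4\}$ satisfies*
$$\mathbb P(O,\ t_0<h)\ge(1-e^{-f})\,\mathbb P(O).$$

*Proof.* We use the lookdown construction [10]. Represent each lineage by its smallest taxon. For each pair $i<j$ take an independent Poisson clock of rate $\kappa$ on the path above their common ancestor in $S$. If it rings while $i$ and $j$ are both representatives, their lineages merge. This generates the coalescent, and $j$ stops being a representative at height $t_j$. Put $t_1=\infty$. Given the clocks among $1,\dots,j-1$, the hazard rate of $t_j$ at height $s$ is
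$$
\kappa\cdot\#\{i<j:\ \tau_{ij}\le s<t_i\}, \tag{2}
$$
where $\kappa$ is evaluated at the point of height $s$ above $j$.

(a) For $s\ge\tau_j$, the smallest taxon below this point is less than $j$, and it is still a representative. So (2) is at least $1$. Apply this successively to all $j\in J$.

(b) Given $t_0\ge h$, the triplet is uniform and independent of the two merging heights among $1,2,3$. For $s<t_0$, all three taxa are representatives. For $s\ge t_0$, the conditions $\tau_{ij}\le s$ with $i\le3$ are equivalent. Hence the contribution of $i\le3$ to (2) depends only on the two merging heights. So does the conditional law of $(t_4,\dots,t_n)$.

(c) We claim that $\mathbb P(O\mid t_2=s)\ge\mathbb P(O\mid t_2>s)$ for $\tau_{12}<s<h$. Under both conditions the history below height $s$ has the same law. Fix this history, and let $A$ be the set of representatives just below $s$. If $t_2>s$, the process continues from the lineages $A$. If $t_2=s$, it continues from $A\setminus\{2\}$, which is the former process with lineage $2$ ignored. Ignoring a lineage can only delay the first merger of $j\ge4$ with a smaller one. This proves the claim.

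Now $G(s)=\mathbb P(O,\ t_2>s)$ is absolutely continuous, and almost everywhere on $(\tau_{12},h)$ we have
$$-G'(s)=\kappa\,\mathbb P(t_2>s)\,\mathbb P(O\mid t_2=s)\ge G(s).$$
Therefore $G(h)\le e^{-f}\,\mathbb P(O)$. ∎

## 4. Calibrated consensus trees

The method takes $2m$ equidistant trees. The first $m$ are used for calibration, and the other $m$ vote. For each triple of taxa we renumber the taxa so that this triple is $\{1,2,3\}$, keeping the order of the others. The *blocks* are the set $\{4,\dots,n\}$, the sets obtained from it by repeatedly cutting into two nearly equal halves, and the empty set. There are fewer than $2n$ blocks.

**Definition 4.** For a nonempty block $I$, let $x$ be the tropical median of the sites $(\log D^g_j)_{j\in I}$ with $g\le m$. Put
$$
M(D)=\min_{j\in I}(\log D_j-x_j),\qquad z(D)=\log D_0-M(D).
$$
For the empty block put $z=0$. Let $N(w)$ be the number of voting trees with $z\le w$, and let $N_\xi(w)$ count those among them which display the triplet $\xi$ on $\{1,2,3\}$. The *support* of $\xi$ is
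$$
\max_{I}\ \max_{w\in\mathbb R}\ \frac{N_\xi(w)-N(w)/3}{\sqrt{N(w)+m/n}} . \tag{3}
$$
For each triple choose a triplet of largest support. The *calibrated consensus tree* is the topology which displays the chosen triplets, or the star tree if there is none.

Here $M(D)$ estimates the logarithm of the rate, and $z$ dates the first merger within the triple. The output changes neither when an input tree is rescaled nor when a constant is added to $x$. So we may assume $\rho_g=1$ in the analysis. The running time is polynomial in the real number model.

Fix $S\in\mathcal S(n,f,\beta)$ and a triple, numbered so that $S$ displays $12|3$. Call an index $j\ge4$ *deep* if $\tau_j\ge H/\beta$. The next result says that some threshold keeps many informative genes and few neutral ones.

**Proposition 5.** *There is an absolute constant $C_0$ with the following property. Let $I$ be a block with $1\le r\le m/C_0$ elements, at least a third of which are deep. With probability at least $1-4e^{-m/10^4}$ over the first $m$ genes, there is a number $w$ such that a new gene satisfies*
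$$
\mathbb P(\text{informative},\ z\le w)\ge\frac f{16},\qquad \mathbb P(\text{neutral},\ z\le w)\le\frac{18K\beta}{r}.
$$

*Proof.* Put $e_j=x_j-\log\tau_j$. Add a constant to $x$ so that the $\lceil r/6\rceil$-th smallest $e_j$ is zero. We take $w=\log h$.

At most $5r/6$ indices have $e_j>0$. By Proposition 1, at least $m/6$ of the first $m$ genes attain the minimum $M$ at an index with $e_j\le0$. For these genes
$$M=\log(t_j/\tau_j)-e_j\ge0.$$
The condition $M\ge0$ defines an upper orthant in $\mathbb R^I$, and such orthants have VC dimension $r$. By the Vapnik–Chervonenkis inequality [22], the empirical and true probabilities of all upper orthants differ by at most $1/24$, except with probability $4(2em/r)^re^{-m/4608}$. For large $C_0$ this is at most $4e^{-m/10^4}$. Outside this event a new gene has $\mathbb P(M\ge0)\ge1/8$. An informative gene with $M\ge0$ has $z<w$. So Proposition 3(c) and $1-e^{-f}\ge f/2$ give the first inequality.

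Fewer than $r/6$ indices have $e_j<0$. Hence the set $J$ of deep indices with $e_j\ge0$ has at least $r/6$ elements. A neutral gene with $z\le w$ satisfies
$$
h\le t_0\le he^{M}\le h\min_{j\in J}\frac{t_j}{\tau_j}\le h+\beta\min_{j\in J}(t_j-\tau_j).
$$
The density of $t_0$ is at most $3K$. By Proposition 3(a) with $i=3$, this event has probability at most
$$\int_0^\infty 3Ke^{-s|J|/\beta}\,ds\le \frac{18K\beta}r. \qquad ∎$$

**Theorem 6.** *There is a constant $C=C(K)$ such that the following holds. Let $S\in\mathcal S(n,f,\beta)$, let $0<\delta\le1/8$, and put $\ell=\log(n/\delta)$. If*
$$
m\ \ge\ C\min\left\{\frac{\ell}{f^2},\ \ \frac{\ell+\sqrt{\beta\ell}}{f}+\frac{\beta\ell}{nf^2}\right\},
$$
*then, for arbitrary rates, the calibrated consensus of $2m$ gene trees is the topology of $S$ with probability at least $1-\delta$.*

*Proof.* Put $\lambda=6\ell$. We first control the neutral votes. Fix a triple and a block. Condition on the first $m$ genes and on the vectors $(t_0,t_4,\dots,t_n)$ of the voting genes. This determines all values of $z$ and the set of neutral genes. By Proposition 3(b), the neutral votes are independent and uniform.

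List the neutral genes by increasing $z$. Let $Y_i$ be the number of votes for $\xi$ among the first $i$ of them, minus $i/3$. Hoeffding's maximal inequality gives
$$\mathbb P\Big(\max_{i\le a}|Y_i|>\sqrt{\lambda a/2}\Big)\le2e^{-\lambda}.$$
Apply it for $a=2^jm/n$ with $0\le j\le\lceil\log_2n\rceil$, and for all triples, blocks and triplets. Except with probability $2n^5e^{-\lambda}\le\delta/2$, we always have $|Y_i|\le\sqrt{\lambda(i+m/n)}$. Then the neutral genes contribute at most $\sqrt\lambda$ in absolute value to each fraction in (3).

Informative genes vote correctly, so every wrong triplet has support at most $\sqrt\lambda$. Suppose that a block and a threshold keep $s$ informative and $s'$ neutral genes. The correct triplet then has support at least $\frac23 s/\sqrt{s+s'+m/n}-\sqrt\lambda$. Thus it wins if
$$
s^2>9\lambda\,(s+s'+m/n). \tag{4}
$$

For the empty block and $w=0$ we have $s+s'=m$, and $s\ge fm/4$ except with probability $e^{-fm/16}$. This gives (4) if $m\ge C\ell/f^2$. As $\beta\ge1$, it also settles the case $n\le8$.

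Now let $n\ge9$, and assume the second bound on $m$. At least $(n-1)/2-2\ge(n-3)/3$ indices are deep. Starting from $\{4,\dots,n\}$, repeatedly pass to a half in which at least a third of the indices are deep. Stop as soon as the size $r$ is at most $m/C_0$. Then $r\ge\min(n-3,\,m/(3C_0))$.

Take the threshold from Proposition 5. By Chernoff bounds, except with probability $e^{-fm/128}+e^{-\lambda}$, we have
$$s\ge fm/32\qquad\text{and}\qquad s'\le36K\beta m/r+\lambda.$$
Hence $s'+m/n=O(\beta m/n+\beta+\ell)$. So (4) holds if $fm$ is a large multiple of $\ell$, and $(fm)^2$ is a large multiple of both $\beta\ell$ and $\beta\ell m/n$. These are our assumptions. For large $C$, the remaining exceptional probabilities add up to at most $\delta/2$ over all triples. ∎

**Example 7.** Take $f$ of order $1/n$ and $\beta$ of order $\log n$. These are the typical values for a Yule tree with a constant speciation rate. Theorem 6 asks for $O(n\log^2n)$ genes, whereas the bound for topological methods is $O(n^2\log n)$.

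## 5. The lower bound

We now show that no method needs fewer genes, up to a constant factor.

**Theorem 8.** *There are absolute constants $c>0$ and $n_0$ such that the following holds for $n\ge n_0$, $2\le\beta\le\sqrt n$, and $0<\delta\le1/8$. Let $\kappa=1$. Let the rates be independent of each other and of the gene trees, with a known gamma distribution of shape at most $n-2$. If some method recovers the topology of every $S\in\mathcal S(n,f,\beta)$ from $m$ genes with probability at least $1-\delta$, then*
$$
m\ \ge\ c\,\Big(\frac1f+\frac{\beta}{nf^2}\Big)\log\frac n\delta .
$$

*Proof.* Put $\nu=n/\beta$ and $q=\lfloor\nu/3\rfloor$. For large $n$ we have $\log(q/(4\delta))\ge\frac13\log(n/\delta)$.

*The trees.* Let $\Lambda=\log(2mn/\delta)$, $\Delta=\Lambda\lceil\log_2n\rceil$, and $h=2\beta\Delta$. Choose $q$ disjoint triples of taxa. For $\theta\in\{1,2,3\}^q$ define $S_\theta$ as follows.

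- The $i$-th triple forms a subtree with nodes at heights $h-f$ and $h$, and $\theta_i$ selects its triplet.
- The other taxa form a fixed balanced subtree with heights in $\{3\Delta+\Lambda,3\Delta+2\Lambda,\dots,4\Delta\}$.
- These $q+1$ subtrees are joined by a fixed balanced tree with $q$ *upper* nodes, whose heights lie in $\{h+\Lambda,h+2\Lambda,\dots,h+\Delta\}$.

All speciation times lie in $[3\Delta,3\beta\Delta]$, so $S_\theta\in\mathcal S(n,f,\beta)$. Their sum is at most $4n\Delta+9q\beta\Delta\le4\nu h$.

*An independent model.* All interior edges outside the triples have length at least $\Lambda$. Consider the following independent variables. Each node $v$ outside the triples has a merger at height $t_v=\tau_v+E_v$, where $\tau_v$ is its height and $E_v$ is standard exponential. Each triple runs its own three-taxon coalescent, with triplet $c_i$ and merging heights $s_i\le s_i'$.

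This model can be coupled to agree with the coalescent unless some $E_v$ or some $s_i'-h$ exceeds $\Lambda$. For $m$ genes that has probability at most $2mne^{-\Lambda}=\delta$. So we work in the independent model, where the method errs with probability at most $2\delta$. On inputs which are not trees we let it answer arbitrarily.

An outcome $\omega$ consists of $q$ triplets and $n-1$ heights. Its density is $e^{-R(\omega)}$ on a set $\Omega_\theta$, where
$$
R(\omega)=\sum_v(t_v-\tau_v)+\sum_i\big((s_i-h+f)+(s_i'-h)+(s_i-h)^+\big).
$$
The set $\Omega_\theta$ is given by $t_v\ge\tau_v$, $s_i'\ge\max(s_i,h)$, $s_i\ge h-f$, and $s_i\ge h$ whenever $c_i\ne\theta_i$. Note that $R$ does not depend on $\theta$. It is the total hazard accumulated by the $n-1$ mergers, so it is distributed as a sum of $n-1$ independent standard exponentials. The sum $|\omega|$ of all heights is at most $4\nu h+R(\omega)$.

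*The first term.* Reveal the rates, and choose $\theta$ uniformly. With probability $1-(1-e^{-mf})^q$, some triple has $s_i\ge h$ in all genes. Its $\theta_i$ is then conditionally uniform. Hence
$$\tfrac23\big(1-\exp(-qe^{-mf})\big)\le2\delta,$$
which gives $mf\ge\log(q/(4\delta))$. This proves the theorem if $\nu f\ge1$. From now on let $\nu f\le1$.

*The second term.* We observe the triplets and the heights multiplied by $\rho$; call this $y$. If $\rho$ has shape $a$, then $u=1/\rho$ has a density proportional to $u^{-a-1}e^{-b/u}$ for some $b>0$. So $y$ has the density
$$
\pi_\theta(y)=\int_{u_\theta(y)}^\infty e^{-R(uy)}\,W(u)\,du,\qquad u_\theta(y)=\min\{u: uy\in\Omega_\theta\},
$$
where $W(u)$ is proportional to $u^{n-a-2}e^{-b/u}$ and thus nondecreasing. All slopes of $R$ are at most $2$. Therefore increasing $u$ by $s$ multiplies the integrand by at least $e^{-2s|y|}$.

Let $\theta^0=(1,\dots,1)$, and let $\theta^i$ differ from it in the $i$-th entry only. We write $\pi_i$ and $u_i$ accordingly. Shifting the variable of integration yields
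$$
|\log(\pi_i/\pi_0)|\le2|y|\,|u_i-u_0| . \tag{5}
$$
The number $u_\theta$ is the largest ratio between a lower bound in $\Omega_\theta$ and the corresponding observed height. For $\theta^0$ and $\theta^i$, only the bound on $s_i$ can differ, being $h-f$ or $h$. Thus $|u_i-u_0|\le2fu_0/h$.

Now let $y=\rho\omega$ be generated by $\theta^0$. Then $u_0|y|\le|\omega|$. Since $h\ge\beta$, the right side of (5) is at most $\nu f(16+4R/n)$, where $R=R(\omega)$. By convexity and $\nu f\le1$,
$$
|\pi_i/\pi_0-1|\le\nu f\,e^{16+4R/n}.
$$

Moreover, $\pi_i=\pi_0$ unless $u_i\ne u_0$. In that case $h/s_i\ge\tau_v/t_v$ for every upper node $v$, whence $s_i\le h+\min_vE_v$. The minimum over the $q$ upper nodes has mean $1/q$, and the density of $s_i$ is at most $3$. So this event has probability at most $f+3/q\le4/q$. For $n\ge16$ we also have
$$\mathbb E[e^{8R/n};R>2n]\le e^{16-n}\,\mathbb E e^{R/2}\le e^{16}(2/e)^n.$$
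Altogether, for an absolute constant $C$,
$$
\mathbb E_0(\pi_i/\pi_0-1)^2\le e^{48}\nu^2f^2\big(4/q+(2/e)^n\big)\le C\nu f^2. \tag{6}
$$

Hence the likelihood ratio for $m$ genes has second moment at most $\exp(Cm\nu f^2)$. Let $A_i$ be the event that the method returns the topology of $S_{\theta^i}$. These events are disjoint, so $\mathbb P_0(A_i)\le2\delta/q$ for some $i\ge1$. By Cauchy–Schwarz,
$$
\tfrac9{16}\le\mathbb P_i(A_i)^2\le\frac{2\delta}{q}\exp(Cm\nu f^2).
$$
Thus $Cm\nu f^2\ge\log(q/(4\delta))$. ∎

If $\beta=O(\log n)$, then $\sqrt{\beta\ell}=O(\ell)$. So Theorems 6 and 8 combine as follows.

**Corollary 9.** *For large $n$ and $2\le\beta=O(\log n)$, the least number of genes with unknown rates from which every topology in $\mathcal S(n,f,\beta)$ can be recovered with probability $1-\delta\ge7/8$ has the order* (1).

**Remark 10.** A method which uses only the topologies of the gene trees sees only the triplets $c_i$. For these data the left side of (6) is at most $12f^2$. The same argument then gives $m\ge cf^{-2}\log(n/\delta)$. So the improvement in Theorem 6 is out of reach for all such methods.

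## 6. Sequences

In practice, gene trees are estimated from sequences. In this section $K\ge2$, and all speciation times and rates lie in $[1/K,K]$. The rates are otherwise arbitrary, but fixed before the gene trees are drawn. Each gene has $2k$ sites, which evolve independently along its tree under the Jukes–Cantor model [12]. That is, the four states form the group $\mathbb Z_2^2$, and each edge adds an independent increment whose three nonzero values are equally likely. We normalize so that taxa $i$ and $j$ differ at a site with probability $\frac34(1-e^{-\rho t_{ij}})$.

**Theorem 11.** *There are a constant $C=C(K)$ and a polynomial-time algorithm, which is given $K$ and $0<\delta\le1/8$, with the following property. Put*
$$
L=\log\frac{nm}\delta,\qquad\varepsilon=L^2\Big(\frac1n+\frac1m+\frac1{\sqrt k}\Big).
$$
*Suppose that all interior edges of $S$ have length at least $f\le1$, and that no interval of length $C\varepsilon$ contains more than $n/2$ speciation times. If $m\ge CL(f+\varepsilon)/f^2$, then the algorithm recovers the topology of $S$ from the sequences of $3m$ genes with probability at least $1-\delta$.*

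The condition on $m$ holds once $m$ is a large multiple of $L^3\big(1/f+1/(nf^2)+1/(\sqrt kf^2)\big)$.

*Proof.* Implied constants depend only on $K$. The assumption on intervals forces $C\varepsilon<K$. So, by taking $C$ large, we may assume that $\varepsilon$ is small and $n$ is large. We say *with high probability* if the failure probability is at most $e^{-5L}$. This allows union bounds over all genes and triples.

For each gene, invert the formula for the mismatch probability, and truncate the result to $[1/(3K^2),3K^2]$. The first $k$ sites give estimates $D_{ij}$ of $\rho t_{ij}$, and the other $k$ sites give estimates $D'_{ij}$. By Hoeffding's inequality there is $\eta=O(\sqrt{L/k})$ such that, with high probability,
$$
D_{ij}\ge e^{-\eta}\rho\min(t_{ij},2K),\qquad\text{and}\qquad D_{ij}\le e^{\eta}\rho\,t_{ij}\ \text{ if } t_{ij}\le2K. \tag{7}
$$
The same holds for $D'$. Put $\gamma=C_1L(1/n+1/m)\le1$ for a large constant $C_1$, and put $\zeta=2\eta+K\gamma$. We use the genes in three batches of size $m$.

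*First batch: the median.* Let $x$ be the tropical median of the sites $(\log D_j^g)_{2\le j\le n}$, which have $r=n-1$ coordinates. Put $e_j=x_j-\log\tau_j$. Normalize $x$ so that at least half of the $e_j$ are nonnegative and at least half are nonpositive. This does not affect the output. We claim that $\max_je_j=O(\varepsilon)$.

Say that a gene *hits* an index set $J$ if $t_j\le\tau_j+\gamma$ for some $j\in J$. By Proposition 3(a) this has probability at least $1-e^{-\gamma|J|}$. If $\gamma|J|\le3$, then at least $\frac34m(1-e^{-\gamma|J|})$ genes hit $J$, except with probability $e^{-m\gamma|J|/128}$. Since $m\gamma\ge C_1L$, this holds for all such $J$ with high probability. These sets are then hit by at least $2m|J|/r$ genes. Every larger set contains a subset $J'$ with $2\le\gamma|J'|\le3$, so it is hit by more than $m/2$ genes.

Let $J(s)=\{j:e_j>s\}$ and $M(D)=\min_j(\log D_j-x_j)$. By (7), a gene which hits $J(s)$ has
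$$M(D)<\log\rho+\eta+K\gamma-s.$$
On the other hand, $\log D_j-x_j\ge\log\rho-\eta-e_j$ for every $j$. So this gene attains its minimum only in $J(s-\zeta)$. By Proposition 1, either $|J(s-\zeta)|\ge2|J(s)|$ or $|J(s-\zeta)|>r/2$. As $|J(0)|\le r/2$, we obtain
$$\max_je_j\le\zeta\lceil\log_2r\rceil=O(\varepsilon).$$

*Second batch: approximate speciation times.* With high probability, each gene in this batch hits $\{j:e_j\ge0\}$. Together with the claim, this gives $M(D^g)=\log\rho_g+O(\varepsilon)$. Also, with high probability, for every pair $ij$ some gene has $t_{ij}\le\tau_{ij}+\gamma$. Hence the numbers $\hat\tau_{ij}=\min_ge^{-M(D^g)}D^g_{ij}$ satisfy
$$
|\log(\hat\tau_{ij}/\tau_{ij})|\le\alpha,
$$
where $\alpha=C_2\varepsilon\ge\zeta$ for a constant $C_2=C_2(K)$. We condition on the first two batches.

*Third batch: the vote.* Fix a triple $Q$ and a taxon $a\in Q$. Let $h$ and $\hat h$ be the largest values of $\tau$ and $\hat\tau$ on $Q$. Put
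$$U=\{i:\hat\tau_{ia}>e^{2\alpha}\hat h\}.$$
Every $i\in U$ has $\tau_{ia}>h$. We choose a set $P$ of pairs of taxa.

- Case A: if $|U|\ge n/5$, let $P$ consist of all pairs in $U$.
- Case B: otherwise, let $P=\{ij:\hat\tau_{ij}<e^{-6\alpha}\hat h\}$.

With high probability, a gene has $t_{ij}\le\tau_{ij}+\gamma$ for some $ij\in P$. In Case A this is Proposition 3(a), with $U$ numbered first. In Case B, at most $|U|$ speciation times exceed $e^{4\alpha}h$, and at most $n/2$ lie in $[e^{-9\alpha}h,e^{4\alpha}h]$. So at least $n/5$ indices $j$ have $\tau_j<e^{-9\alpha}h$. A hit at one of them gives a pair with $\tau_j\le\tau_{ij}\le t_{ij}\le\tau_j+\gamma<e^{-8\alpha}h$, and this pair lies in $P$.

Consequently, $M_P=\min_{ij\in P}\log(D_{ij}/\hat\tau_{ij})$ satisfies $|M_P-\log\rho|\le2\alpha$. A gene takes part in the vote if
$$\min_{ij\subset Q}D'_{ij}\le e^{M_P+4\alpha}\hat h.$$
It votes for the triplet given by the closest pair in $Q$ under $D'$, with ties broken uniformly at random. The algorithm chooses the triplet with the most votes.

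Number $Q$ so that $S$ displays $12|3$. By (7), all informative genes take part. They vote correctly unless $t_{13}\le e^{2\eta}h$, which has conditional probability $O(\eta)$. A gene is informative with probability at least $f/2$. By Chernoff bounds, the informative genes give $12|3$ a lead of at least $fm/4$ with high probability. A neutral gene which takes part has $t_0\le e^{8\alpha}h$, and the event $h\le t_0\le e^{8\alpha}h$ has probability $O(\varepsilon)$. It remains to see that the neutral votes are unbiased.

In Case A, the law of $M_P$ given the gene tree depends only on the restriction of that tree to $U$. For a neutral gene, the three lineages of $Q$ at height $h$ are distinct, sit at the same point, and contain no taxon from $U$. Permuting them preserves the law of the process, fixes the tree on $U$, and permutes the tree on $Q$.

In Case B, a pair in $P$ with $t_{ij}\ge h$ has $\log(D_{ij}/\hat\tau_{ij})\ge\log\rho+4\alpha$. So, on the events above, $M_P$ equals the minimum over those pairs in $P$ with $t_{ij}<h$. We use this restricted minimum in the analysis. It depends only on the gene forest and the increments below height $h$. For a neutral gene, the tree on $Q$ is independent of these, and its law is invariant under permutations of $Q$.

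In both cases $D$ and $D'$ are independent given the gene tree. Hence the probability that a gene has $h\le t_0\le e^{8\alpha}h$, takes part, and votes for $\xi$ is the same for all three triplets $\xi$. By Bernstein's inequality, with high probability the neutral genes change the lead by $O(\sqrt{m\varepsilon L}+L)$. For large $C$ this is less than $fm/4$. ∎

## 7. Conclusion

The number of genes needed under unknown rates interpolates between the order $f^{-2}$ for few taxa and the order $f^{-1}$ for many. Tropical medians attain the optimum, and the only property of them which the proofs use is even splitting. This gives tropical methods on tree space a statistical justification in the standard model for gene trees.

Three questions remain. First, we assumed a molecular clock throughout. Second, the calibrated consensus depends on the order of the genes and taxa, so it is anonymous and neutral in the sense of [3] only in distribution, after a random shuffle. Third, for sequences we proved only an upper bound, and we do not know whether the condition on intervals in Theorem 11 can be dropped.
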